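\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rlambda}{{\bar{\lambda}}}
\newcommand{\rmu}{{\bar{\mu}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\begin{frontmatter}

\title{FCFS Parallel Service Systems with General Input:\\ Burke's Theorem and All Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the FCFS redundancy service system and the FCFS matching queue, with an arbitrary bipartite compatibility graph. Adan, Kleiner, Righter and Weiss proved a version of Burke's theorem for these systems: independent Poisson arrivals give independent Poisson departures, and the state is independent of past departures. We extend both statements to arbitrary stationary ergodic multi-type input. The relative entropy rate with respect to Poisson never increases from input to output. It also bounds the distance between the product form and the conditional distribution of the state given past departures.

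We then determine when the relative entropy rate is conserved, and so find, for every graph, all the ergodic inputs whose distribution is preserved. This gives a converse to Burke's theorem: independent Poisson streams are the only fixed point if and only if no two customer types have the same set of compatible servers. A version for order independent queues contains Anantharam's uniqueness theorem for the $\cdot/M/K$ queue. For a long series of stations with a unique fixed point we show that Poisson is the only possible ergodic limit point of the departure streams. We do not prove that these streams converge.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We study a service station with customer types $\C=\{c_1,\ldots,c_I\}$, server types $\S=\{s_1,\ldots,s_J\}$, and a bipartite graph that specifies which servers may serve which customers. Service is first come first served (FCFS). The station has two descriptions:
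\begin{compactitem}[-]
\item
{\em The Redundancy Service Model} of Gardner et al.\ \cite{gardner}. Each customer places a copy in the FCFS queue of every compatible server. Copies have independent exponential service times, with server dependent rates, and the first copy to finish removes all the others.
\item
{\em The FCFS Matching Queue} of Adan, Kleiner, Righter and Weiss \cite{akrw}. Servers come in independent Poisson streams. Each takes away the oldest compatible customer, and is lost if there is none.
\end{compactitem}
It is shown in \cite{akrw} that the two models have the same sample paths once potential service completions in the first are identified with server arrivals in the second. This holds whatever the customer arrivals are, and we use the language of the matching queue throughout.

The analysis in \cite{akrw} leads up to a version of Burke's theorem \cite{burke}: if the arrivals of the different types are independent Poisson processes then so are the departures, and the current state is independent of past departures. The same is true for the order independent queues of Berezner, Kriel and Krzesinski \cite{bkk}, which include our station, and for the pass-and-swap queues of Comte and Dorsman \cite{comte}. See Gardner and Righter \cite{overview} for a survey, and Weiss \cite{weiss} for more on the underlying matching model. All these versions of Burke's theorem concern Poisson input. They do not say what happens to other inputs, or whether some other input is also a {\em fixed point}, i.e.\ leaves with the distribution with which it arrived.

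For a single customer type much is known. Anantharam \cite{anantharam} proved that the Poisson process is the only ergodic fixed point of the $\cdot/M/K$ queue, and Mountford and Prabhakar \cite{mountford} proved that it attracts every ergodic input along a series of $\cdot/M/1$ queues. Martin and Prabhakar \cite{martin} treat several types at a single server with priorities, where the fixed point is unique but is not Poisson. The couplings in \cite{mountford,martin} use a monotonicity that is not available for our station, where postponing a customer of one type can advance the departure of a customer of another type. To our knowledge the fixed points under FCFS with a compatibility graph have not been determined before.

We allow any stationary ergodic input, with arbitrary dependence between the types and over time, and obtain the following:
\begin{compactitem}[-]
\item
Both parts of the theorem of \cite{akrw} extend to inequalities that hold for every such input. They reduce to that theorem when the input is Poisson (Theorem \ref{thm.main}(i),(ii)).
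\item
We find all the fixed points, for every compatibility graph. Poisson input is the only one exactly when distinct customer types have distinct sets of servers (Theorem \ref{thm.main}(iii) and Corollary \ref{cor.unique}).
\item
For such graphs we describe the limit points of the output of a long series of stations, and show that an ergodic limit point must be Poisson (Theorem \ref{thm.series}). This is weaker than the convergence proved in \cite{mountford} for one type and one server.
\item
We prove uniqueness of the fixed point for a class of order independent queues that includes the queue of \cite{anantharam} (Theorem \ref{thm.oi}).
\end{compactitem}

Our tool is relative entropy. The idea that a queue increases the entropy of a single-type stream is due to Prabhakar and Bambos \cite{bambos} and to Prabhakar and Gallager \cite{gallager}. Identifying invariant measures by the vanishing of entropy production is a classical method for interacting particle systems, see Holley \cite{holley}. What we add is a local lower bound on the entropy produced by a multi-type station (Proposition \ref{prop.balance}), and its combination with the overtaking that the graph permits. We use the known theorem for Poisson input as an ingredient.

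Section \ref{sec.models} sets up the station with general input. Section \ref{sec.burke} contains the main theorem. Series of stations are treated in Section \ref{sec.series}, and order independent queues in Section \ref{sec.oi}. The longer proofs are collected in the appendices.

\subsection*{Notation}
The set of servers compatible with $c$ is $\S(c)\ne\emptyset$, and $\S(C)=\bigcup_{c\in C}\S(c)$. Customers of type $c$ arrive at rate $\lambda_c>0$, and servers of type $s$ at rate $\mu_s>0$. A set used as a subscript indicates a sum, as in $\lambda_C$ and $\mu_S$. The total rates are $\rlambda,\rmu$ and the smallest rates are $\lambda_{\min},\mu_{\min}$.

A {\em word} is a finite sequence of customer types. We write $|w|$ for its length, $uv$ for concatenation, and $\lambda^w=\prod_i\lambda_{w_i}$. A configuration of customers on $(0,T]$ is a pair $(w,\bt)$, where $w$ lists the types and $\bt\in\Delta_{|w|}=\{0<t_1<\cdots<t_{|w|}\le T\}$ lists the epochs. Configurations on other intervals are translated to start at $0$. The empty word and the empty configuration are both written $\emptyset$. A random configuration has {\em Lebesgue density} $j$ if it lies in $\{w\}\times B$ with probability $\int_B j(w,\bt)\,d\bt$. The Lebesgue measure of $B$ is $|B|$.

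Relative entropy is $\KL(P\|Q)$, and $\|P-Q\|$ is the total variation norm, i.e.\ the $L^1$ distance between densities. We use the standard properties of $\KL$: the chain rule, convexity, decrease under measurable maps, lower semicontinuity, superadditivity over coordinates when $Q$ is a product, and Pinsker's inequality $\|P-Q\|^2\le 2\,\KL(P\|Q)$.

\section{The Service Model with General Input}
\label{sec.models}

A {\em stream} is a stationary simple point process on $\mathbb{R}$ with marks in $\C$ and finite rates. We call it {\em Poisson} if the points of the different types form independent Poisson processes. The input is a stream $A$, independent of the servers, and $A_C(t,u]$ counts its points in $(t,u]$ with types in $C$. The departures form a stream $D$. The state $X(t)$ is the word that lists the customers present just after time $t$, oldest first. The stability condition is
\begin{equation}
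\label{eqn.stability}
\lambda_C<\mu_{\S(C)}\qquad\mbox{for all nonempty } C\subseteq\C .
\end{equation}

\subsection{Poisson input}

\begin{theorem}[Gardner et al.\ \cite{gardner}; Adan, Kleiner, Righter and Weiss \cite{akrw}; see also \cite{bkk}]
\label{thm.known}
Let $A$ be Poisson and let (\ref{eqn.stability}) hold. Then $X(t)$ is an ergodic Markov chain, with stationary distribution
\begin{equation}
\label{eqn.pi}
\pi(c^1,\ldots,c^L)=\pi(\emptyset)\prod_{\ell=1}^L\frac{\lambda_{c^\ell}}{\mu_{\S(\{c^1,\ldots,c^\ell\})}}.
\end{equation}
In the stationary system, (i) $D$ is Poisson with rates $\lambda_c$, and (ii) $X(t)$ is independent of the departures up to time $t$.
\end{theorem}

From now on $\pi$ denotes (\ref{eqn.pi}), also when the input is not Poisson.

\subsection{Stationary ergodic input}

We call a stream {\em admissible} if it is ergodic and its rates satisfy (\ref{eqn.stability}).

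\begin{proposition}
\label{prop.loynes}
Let $A$ be admissible, and start the station empty at time $-r$. Almost surely, for every $t$, the state at time $t$ is the same finite word $X(t)$ for all large $r$. The process $X$ follows the FCFS dynamics and is stationary jointly with $A$ and the servers. Its departure stream $D$ is ergodic and has the same rates as $A$.
\end{proposition}

The proof follows the scheme of Loynes \cite{loynes} and is in \ref{app.loynes}. We always work with this steady state. Note that $X(t)$ and the departures up to $t$ are functions of the customers and servers that arrive up to $t$.

\subsection{The distance of a stream from Poisson}

Let $\Pi_T$ be the distribution on $(0,T]$ of the Poisson stream with rates $\lambda_c$. Its Lebesgue density is $e^{-\rlambda T}\lambda^w$. For a stream $A$ let $H_T(A)$ be the relative entropy of $A|_{(0,T]}$ with respect to $\Pi_T$. This is nonnegative and superadditive in $T$, so we can define the {\em relative entropy rate}
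\begin{equation}
\label{eqn.h}
h(A)=\lim_{T\to\infty}\frac{H_T(A)}{T}=\sup_{T>0}\frac{H_T(A)}{T}\in[0,\infty].
\end{equation}
In particular $h(A)=0$ if and only if $A$ is Poisson with rates $\lambda_c$. An input may have $h(A)=\infty$, but an output may not:

\begin{lemma}
\label{lem.bounded}
Conditional on $A$, the departures in a bounded interval have a Lebesgue density that satisfies $j(w,\bt)\le\rmu^{|w|}$. Furthermore, $h(D)\le\rlambda+\rmu\log(\rmu/\lambda_{\min})$.
\end{lemma}
\begin{proof}
If the departures lie in $\{w\}\times B$ then some increasing $|w|$-tuple of server epochs lies in $B$. The servers are independent of $A$, and the expected number of such tuples is $\rmu^{|w|}|B|$. This proves the first claim. It follows that the density of $D|_{(0,T]}$ with respect to $\Pi_T$ is at most $e^{\rlambda T}(\rmu/\lambda_{\min})^{|w|}$. Take logarithms and use $E|w|\le\rmu T$.
\end{proof}

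\section{Burke's Theorem for General Input, and a Converse}
\label{sec.burke}

\begin{definition}
Two distinct customer types $c,c'$ are twins if $\S(c)=\S(c')$. The classes of the graph are the maximal sets of types that share the same set of servers. The graph is twin-free if each class consists of one type.
\end{definition}

\begin{definition}
A stream is class-Poisson if its distribution is obtained as follows. For each class $C$ take a Poisson process of rate $\lambda_C$ on $\mathbb{R}$, and a stationary ergodic sequence $(\omega^C_i)_{i\in\mathbb{Z}}$ with values in $C$, with all these processes and sequences independent. Number the points of class $C$ so that point $1$ is the first after time $0$, and give point $i$ the type $\omega^C_i$.
\end{definition}

For a twin-free graph class-Poisson is the same as Poisson. Our main result is:

\begin{theorem}
\label{thm.main}
For every compatibility graph and every admissible input $A$:
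\begin{compactenum}[(i)]
\item
$h(D)\le h(A)$.
\item
The state and the past departures satisfy
\[
E\sum_x\Big|P\big(X(0)=x\,\big|\,D|_{(-\infty,0]}\big)-\pi(x)\Big|\;\le\;\frac{60\sqrt{\rmu\,h(A)}}{\mu_{\min}\,\pi(\emptyset)} .
\]
\item
The following are equivalent: (a) $D$ has the same distribution as $A$; (b) $h(D)=h(A)$; (c) $A$ is class-Poisson.
\end{compactenum}
\end{theorem}

When $h(A)=0$, parts (i) and (ii) are parts (i) and (ii) of Theorem \ref{thm.known}. Part (iii) gives the converse:

\begin{corollary}
\label{cor.unique}
Fix rates that satisfy (\ref{eqn.stability}). The Poisson stream is the only ergodic fixed point with these rates if and only if the graph is twin-free. In that case $h(D)<h(A)$ for every other ergodic input with these rates.
\end{corollary}
\begin{proof}
The twin-free case is part (iii) together with part (i). Suppose that a class $C$ contains two types. Let $\omega^C$ be the stationary Markov chain that repeats its last value with probability $1/2$, and otherwise draws a new value with probabilities $\lambda_c/\lambda_C$. Let the other classes have i.i.d.\ types. The resulting class-Poisson stream is driven by an irreducible finite Markov chain, so it is ergodic. It is a fixed point by (iii), and it is not Poisson.
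\end{proof}

\subsection{The entropy balance}

Fix $T>0$ and write
\[
x=X(0),\qquad a=A|_{(0,T]},\qquad d=D|_{(0,T]},\qquad y=X(T).
\]
Let $w(a)$ be the word of $a$. The pair $(d,y)$ is determined by $(x,a)$ and the servers in $(0,T]$. Hence its conditional distribution, given $A$ and the history of the station up to time $0$, is a kernel $K_T((x,a),\cdot)$ that is the same for all inputs. Let $M_T$ be the distribution of $(x,a,d,y)$ {\em under Poisson input}. By Theorem \ref{thm.known}, under $M_T$,
\begin{equation}
\label{eqn.marginals}
(x,a)\sim\pi\otimes\Pi_T,\qquad (d,y)\sim\Pi_T\otimes\pi .
\end{equation}

We need two simple lower bounds. It is possible that no server arrives in $(0,T]$, so
\begin{equation}
\label{eqn.noserver}
K_T\big((x,a),\{(\emptyset,x\,w(a))\}\big)\ge e^{-\rmu T}.
\end{equation}
Next, say that $x_0$ {\em drains to $y_0$ along $w$} if, in state $x_0$, some sequence of $|w|$ servers removes customers of types $w_1,w_2,\ldots$ in this order and leaves the state $y_0$. It is possible that exactly these servers arrive and that no customer does. So in this case, for $B\subseteq\Delta_{|w|}$,
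\begin{equation}
\label{eqn.drain}
M_T\big(x=x_0,\;a=\emptyset,\;d\in\{w\}\times B,\;y=y_0\big)\ge\pi(x_0)\,e^{-(\rlambda+\rmu)T}\mu_{\min}^{|w|}\,|B| .
\end{equation}

Now let $A$ be admissible with $h(A)<\infty$. Fix an integer $m\ge0$ and let $z=D|_{(-mT,0]}$; for $m=0$ we omit $z$. By (\ref{eqn.h}) and Lemma \ref{lem.bounded}, $(z,x,a)$ has a density $f$ with respect to $\Pi_{mT}\otimes\pi\otimes\Pi_T$. Then $(z,x,a,d,y)$ has density $f(z,x,a)$ with respect to $\Pi_{mT}\otimes M_T$. So by (\ref{eqn.marginals}), $(z,d,y)$ has a density $g$ with respect to $\Pi_{mT}\otimes\Pi_T\otimes\pi$.

\begin{proposition}[Entropy balance]
\label{prop.balance}
If $h(A)<\infty$ then for all $T$ and $m$,
\begin{equation}
\label{eqn.balance}
h(D)+\frac{1}{2T}\left(\int\big|f(z,x,a)-g(z,d,y)\big|\;d(\Pi_{mT}\otimes M_T)\right)^2\le h(A).
\end{equation}
\end{proposition}

The proof is in \ref{app.balance}. It requires no moment of the queue length, which for general input may have infinite mean. Part (i) of Theorem \ref{thm.main} follows at once, the case $h(A)=\infty$ being trivial.

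\subsection{The state and the past departures}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii)]
We may assume $h=h(A)<\infty$. Take $T=1/\rmu$, so that $\rlambda T<1$, and any $m$. Define
\[
\psi_x(z)=\int f(z,x,a)\,\Pi_T(da),\qquad \phi_y(z)=g(z,\emptyset,y),
\]
and let $\|\cdot\|_1$ be the norm of $L^1(\Pi_{mT})$.

We first show that $a$ is nearly Poisson given the past. By the chain rule, $H_{(n+1)T}(A)-H_{nT}(A)$ is the mean relative entropy, with respect to $\Pi_T$, of the conditional distribution of $a$ given $A|_{(-nT,0]}$. By convexity these numbers are nondecreasing in $n$. Their averages tend to $Th$, so each is at most $Th$. By Pinsker's inequality, the joint distribution of $A|_{(-nT,0]}$ and $a$ is within $\sqrt{2Th}$ of the product of its first marginal and $\Pi_T$. The bound persists for $n=\infty$. It also persists when we adjoin the servers up to time $0$, which are independent of $A$. Since $(z,x)$ is a function of these two pasts,
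\[
\int|f(z,x,a)-\psi_x(z)|\;d(\Pi_{mT}\otimes\pi\otimes\Pi_T)\le\sqrt{2Th}.
\]
On the other hand, (\ref{eqn.noserver}) and (\ref{eqn.balance}) give
\[
\int|f(z,x,a)-\phi_{x\,w(a)}(z)|\;d(\Pi_{mT}\otimes\pi\otimes\Pi_T)\le e\sqrt{2Th}.
\]
We eliminate $f$ by the triangle inequality, and keep only those $a$ that have at most one point. Since $e^{-\rlambda T}>e^{-1}$,
\begin{equation}
\label{eqn.twoterms}
\sum_x\pi(x)\|\psi_x-\phi_x\|_1+\sum_{x,c}\pi(x)\lambda_cT\,\|\psi_x-\phi_{xc}\|_1\le\varepsilon:=e(1+e)\sqrt{2Th}.
\end{equation}
As $\sum_c\lambda_cT<1$, this implies $\sum_{x,c}\pi(x)\lambda_cT\,\|\phi_{xc}-\phi_x\|_1\le\varepsilon$.

By (\ref{eqn.pi}) we have $\pi(uv)\le\pi(u)\pi(v)/\pi(\emptyset)$ and $\pi(xc)\le\pi(x)\lambda_c/\mu_{\min}$. So the words that begin with $xc$ have total $\pi$-probability at most $b\,\pi(x)\lambda_cT$, where $b=\rmu/(\mu_{\min}\pi(\emptyset))\ge1$. Writing $\phi_y-\phi_\emptyset$ as a telescoping sum over the prefixes $xc$ of $y$, we get
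\[
\sum_y\pi(y)\|\phi_y-\phi_\emptyset\|_1\le b\varepsilon .
\]
With (\ref{eqn.twoterms}) this gives $\sum_y\pi(y)\|\psi_y-\phi_\emptyset\|_1\le2b\varepsilon$. The density of $z$ is $\bar\psi=\sum_y\pi(y)\psi_y$, so also $\|\bar\psi-\phi_\emptyset\|_1\le2b\varepsilon$. Therefore
\[
E\sum_y\big|P(X(0)=y\,|\,z)-\pi(y)\big|=\sum_y\pi(y)\|\psi_y-\bar\psi\|_1\le4b\varepsilon .
\]
Finally $4\sqrt2\,e(1+e)<60$. Let $m\to\infty$, and use martingale convergence and Fatou's lemma.
\end{proof}

\subsection{The fixed points}

Let $\cP$ be a partition of $\C$. We call a marked point process on $(0,\infty)$ {\em $\cP$-uniform} if on every $(0,T]$ it has a Lebesgue density $j(w,\bt)$ that does not depend on $\bt$, and does not change when two adjacent letters of $w$ from different blocks of $\cP$ are interchanged. For $C\in\cP$ let $\omega^C$ be the sequence of types of the successive points whose types are in $C$, and let $\omega=(\omega^C)_{C\in\cP}$. The next lemma is a marked form of the classical order statistics characterization of mixed Poisson processes. We prove it in \ref{app.uniform}.

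\begin{lemma}
\label{lem.uniform}
Let $\Xi$ be $\cP$-uniform, and suppose that $\Lambda_c=\lim_{T\to\infty}\Xi_c(0,T]/T$ exists and is finite almost surely for each $c$.

(i) Conditional on $(\omega,\Lambda)$, the epochs of the blocks $C\in\cP$ form independent Poisson processes of rates $\Lambda_C$.

(ii) If $\Xi$ is the restriction of an ergodic stream with positive rates, then the sequences $\omega^C$ are stationary, ergodic and mutually independent.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.main}(iii)]
Clearly (a) implies (b).

{\em (b) implies (c).} By Lemma \ref{lem.bounded}, $h(A)=h(D)<\infty$. Fix $T$ and take $m=0$. By (\ref{eqn.balance}),
\begin{equation}
\label{eqn.equal}
f(x,a)=g(d,y)\qquad M_T\mbox{-almost everywhere.}
\end{equation}
Put $\phi(y)=g(\emptyset,y)$. By (\ref{eqn.noserver}) and (\ref{eqn.equal}), for every $x$ and $\Pi_T$-almost every $a$,
\begin{equation}
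\label{eqn.phi}
f(x,a)=\phi(x\,w(a)).
\end{equation}
The empty configuration is an atom of $\Pi_T$, so in particular $f(x,\emptyset)=\phi(x)$.

Let $c,c'$ belong to different classes, named so that there is a server $s\in\S(c')\setminus\S(c)$. For any words $u,v$ let $x=u\,c\,c'\,v$ and $x'=u\,c'\,c\,v$. The word $x'$ drains to $\emptyset$ along $x'$, by always removing the oldest customer. The word $x$ also drains to $\emptyset$ along $x'$: after $u$ has been removed, server $s$ skips $c$ and takes $c'$, and the others then leave in order. By (\ref{eqn.drain}) and (\ref{eqn.equal}), for almost every $\bt\in\Delta_{|x'|}$,
\[
\phi(x)=g\big((x',\bt),\emptyset\big)=\phi(x').
\]
So $\phi$ is unchanged by interchanges of adjacent letters from different classes. By (\ref{eqn.phi}) the Lebesgue density of $A|_{(0,T]}$ is
\[
j(w,\bt)=e^{-\rlambda T}\lambda^w\sum_x\pi(x)\,\phi(xw).
\]
Since $T$ was arbitrary, $A|_{(0,\infty)}$ is $\cP$-uniform, where $\cP$ is the partition into classes. By ergodicity $\Lambda=\lambda$. Lemma \ref{lem.uniform} now shows that $A$ has the same distribution on $(0,\infty)$ as a class-Poisson stream. Both are stationary, so they have the same distribution on $\mathbb{R}$.

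{\em (c) implies (a).} Servers do not distinguish between twins. If we record only the class of each customer, we therefore see a station whose types are the classes, with Poisson input, and for which (\ref{eqn.stability}) holds. By Theorem \ref{thm.known} the departure epochs of the classes are independent Poisson processes. These epochs, and the numbers $n_C$ of class $C$ customers present at time $0$, are functions of the arrival epochs of the classes and of the servers. So they are jointly independent of the sequences $\omega^C$.

Customers of one class leave in order of arrival. Hence departure number $i$ of class $C$, counted from time $0$, has type $\omega^C_{i-n_C}$. Given the epochs and the $n_C$, the shifted sequences have the same joint distribution as the original ones, because those are independent and stationary. Thus $D$ has the distribution of $A$.
\end{proof}

\section{Stations in Series}
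\label{sec.series}

By Proposition \ref{prop.loynes} the output of one station can serve as the input of another, which has its own independent servers. The functional $h$ depends only on the customer rates, so it can be followed through stations that differ from each other.

\begin{corollary}
Let an ergodic stream $A$ pass through finitely many stations, each with its own graph and service rates, with (\ref{eqn.stability}) valid at each. Let $D$ be the final output.

(i) The distribution of $D|_{(0,T]}$ is within $\sqrt{2Th(A)}$ of $\Pi_T$, whatever the number of stations.

(ii) If no two types are twins at all the stations, then $D$ has the distribution of $A$ only if $A$ is Poisson.
\end{corollary}
\begin{proof}
Part (i) follows from $H_T(D)\le Th(D)\le Th(A)$ and Pinsker's inequality. In part (ii), $h$ must be conserved at every station, so by Theorem \ref{thm.main}(iii) every station has input distributed as $A$. By the proof of that theorem, $A$ is $\cP$-uniform for the partition $\cP$ of each station. Any two types lie in different blocks of one of these partitions. So $A$ is uniform for the partition into single types, and Lemma \ref{lem.uniform}(i) applies.
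\end{proof}

Now consider an infinite series of identical stations. Let $D^0=A$, and let $D^n$ be the output of station $n$. We assume a twin-free graph, which can always be arranged by merging twins. Call the graph {\em separating} if for every $U\subseteq\C$ and all $c\ne c'$, the sets $\S(c)\setminus\S(U)$ and $\S(c')\setminus\S(U)$ are either different or both empty. The `N' and `W' graphs as defined in \cite{akrw} are separating, and so is every graph in which each customer type has a dedicated server.

\begin{theorem}
\label{thm.series}
Let the graph be twin-free and let $A$ be admissible. The sequence $D^n$ is tight in the vague topology. Let $\hat D$ be a limit in distribution along a subsequence, and let $\Lambda_c=\lim_{T\to\infty}\hat D_c(0,T]/T$. Then $E\Lambda_c=\lambda_c$, and:
\begin{compactenum}[(i)]
\item
Conditional on $\Lambda$ and on the sequence of types of the points of $\hat D$ in $(0,\infty)$, the epochs of these points form a Poisson process of rate $\Lambda_\C$.
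\item
Conditional on $\Lambda$, on the event that $\Lambda$ satisfies (\ref{eqn.stability}), $\hat D$ is Poisson with rates $\Lambda_c$.
\item
If the graph is separating, the conclusion of (ii) holds for almost every value of $\Lambda$, so $\hat D$ is a mixture of Poisson streams.
\end{compactenum}
In particular, if $\hat D$ is ergodic then it is Poisson with rates $\lambda_c$.
\end{theorem}

The proof is in \ref{app.series}. It uses only that $h(D^n)$ converges, so that the entropy produced at station $n$ tends to zero.

{\bf Remark:} We have not shown that $\Lambda=\lambda$ almost surely. By the theorem, this is the only thing missing for convergence of $D^n$ to the Poisson stream. We leave it open.

\section{Order Independent Queues}
\label{sec.oi}

An order independent queue \cite{bkk} is given by a function $\mu(\cdot)$ on words that is invariant under permutations and satisfies $\mu(\emptyset)=0$, $\mu(c)>0$ and $\mu(xc)\ge\mu(x)$. In state $(c^1,\ldots,c^L)$ the $\ell$th customer leaves at rate $\mu(c^1,\ldots,c^\ell)-\mu(c^1,\ldots,c^{\ell-1})$. Replace the denominators in (\ref{eqn.pi}) by $\mu(c^1,\ldots,c^\ell)$. If the resulting measure is summable, then the conclusions of Theorem \ref{thm.known} hold \cite{bkk}; see also \cite[Theorem 1]{comte}.

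We assume that $\mu(\cdot)$ is bounded by some $\rmu$. The queue can then be driven by a Poisson process of rate $\rmu$, independent of $A$, with independent marks uniform on $(0,\rmu)$. A point with mark $u$ removes the first customer $\ell$ with $\mu(c^1,\ldots,c^\ell)>u$, if there is one. By a {\em steady state} we mean a process $X$ of finite words that follows these dynamics, is stationary jointly with $A$ and the driving points, and is such that for each $t$ the driving points after $t$ are independent of the pair $(A,X|_{(-\infty,t]})$.

\begin{theorem}
\label{thm.oi}
Consider an order independent queue with bounded $\mu(\cdot)$, such that
\begin{equation}
\label{eqn.overtake}
\mu(c,c')>\min\{\mu(c),\mu(c')\}\qquad\mbox{for all } c\ne c' .
\end{equation}
Let $A$ be an ergodic stream with rates for which the product form is summable. Then in any steady state $h(D)<h(A)$, unless $A$ is Poisson. In particular there is no ergodic fixed point with these rates other than the Poisson stream.
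\end{theorem}
\begin{proof}
The proofs of Lemma \ref{lem.bounded} and Proposition \ref{prop.balance} use only stationarity, the kernel $K_T$, the marginals (\ref{eqn.marginals}), and the fact that departures occur at points of a Poisson process of rate $\rmu$ that is independent of $A$. So both hold here. Hence $h(D)$ is finite and $h(D)\le h(A)$.

Suppose that $h(D)=h(A)$. Inequality (\ref{eqn.noserver}) still holds. If draining means a sequence of departures with positive rates, then (\ref{eqn.drain}) holds with the product of these rates in place of $\mu_{\min}^{|w|}$. The oldest customer always has a positive rate. By (\ref{eqn.overtake}), any two distinct types can be named $c,c'$ so that $c'$ has a positive rate in every state $c\,c'\,v$. The proof that (b) implies (c) therefore applies, with each type as a class of its own, and shows that $A$ is Poisson.
\end{proof}

The $\cdot/M/K$ queue has $\mu(x)$ proportional to $\min(|x|,K)$. With one customer type (\ref{eqn.overtake}) is vacuous, and we recover the theorem of Anantharam \cite{anantharam}. For $K\ge2$ the condition holds with any number of types.

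\appendix
\section*{Appendix: The Remaining Proofs}

\section{Construction of the Steady State}
\label{app.loynes}

\begin{proof}[Proof of Proposition \ref{prop.loynes}]
In this proof a state is a set of individual customers. We use a set version of the monotonicity in \cite{akrw}. Let $x\subseteq y$, and let a server remove a customer from $y$. If that customer belongs to $x$, then he is also the oldest compatible customer in $x$, and is removed from $x$ too. So servers preserve inclusion, and arrivals clearly do.

Let $X^r(t)$ be the state when the station starts empty at $-r$. By the above it increases with $r$. Put $X(t)=\bigcup_rX^r(t)$, and let $U$ be the set of types that occur infinitely often in $X(t)$. A bounded time interval contains finitely many events, and each changes $X^r$ by at most one customer, so $U$ does not depend on $t$. The input and the servers are jointly ergodic, because $A$ is ergodic and the independent server process is mixing. Hence $U$ is almost surely constant.

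Suppose $U\ne\emptyset$, and consider a server of type $s\in\S(U)$ who arrives at $t\in(0,1]$. The set $\bigcup_rX^r(t-)$ contains finitely many customers with types outside $U$, and infinitely many of some type in $U$ that is compatible with $s$. One of the latter is older than all of the former, and he belongs to $X^r(t-)$ for large $r$. So for large $r$ this server takes a customer whose type is in $U$. Let $\delta_r$ be the expected number of departures in $(0,1]$ with types in $U$, for the station started at $-r$. By Fatou's lemma $\liminf_r\delta_r\ge\mu_{\S(U)}$.

Let $n^r(t)$ count the customers in $X^r(t)$ with types in $U$. It has finite mean, and by stationarity and monotonicity $En^r(1)=En^{r+1}(0)\ge En^r(0)$. So
\[
\delta_r=\lambda_U+En^r(0)-En^r(1)\le\lambda_U ,
\]
which contradicts (\ref{eqn.stability}).

Thus $X(t)$ is finite. For large $r$ it equals $X^r(t)$, and then $X=X^r$ on all of $[t,\infty)$, so $X$ follows the dynamics. The construction commutes with time shifts, so $X$ and $D$ are stationary and ergodic. Finally $|D_c(0,t]-A_c(0,t]|\le|X(0)|+|X(t)|$, and the right side divided by $t$ tends to $0$ in probability. So the rates of $D$ are those of $A$.
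\end{proof}

\section{The Entropy Balance}
\label{app.balance}

\begin{proof}[Proof of Proposition \ref{prop.balance}]
Denote the integral in (\ref{eqn.balance}) by $\delta$. Let $V$ be a finite set of words with $p=P(X(0)\in V)>0$, and let $\pi_V=\min_{x\in V}\pi(x)$. We work under $P'=P(\,\cdot\,|\,X(0)\in V)$, and note that $\|P'-P\|\le2(1-p)$.

Fix $n>m$. Let $a_k,d_k$ be the arrivals and departures in $((k-1)T,kT]$, and let $x_k=X(kT)$. For $0\le k\le n$ define
\[
\xi_k=(d_1,\ldots,d_k,\;x_k,\;a_{k+1},\ldots,a_n).
\]
Let $G_k$ be the relative entropy of $\xi_k$ under $P'$ with respect to $\Pi_T^{\otimes k}\otimes\pi\otimes\Pi_T^{\otimes(n-k)}$. We estimate $G_0$, the decrements $G_{k-1}-G_k$, and $G_n$.

{\em Step 1: The initial value.} Let $\rho$ be the density of $A|_{(0,nT]}$ under $P$ with respect to $\Pi_{nT}$. The density of $\xi_0$ under $P'$ is at most $\rho/(p\pi_V)$. Since $u\log u\ge-1$, we have $E\log^+\rho\le H_{nT}(A)+1$. Hence
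\begin{equation}
\label{eqn.G0}
G_0\le\frac{nT\,h(A)+1}{p}+\log\frac1{p\pi_V}.
\end{equation}

{\em Step 2: The decrements.} Let $\zeta=(d_1,\ldots,d_{k-1},a_{k+1},\ldots,a_n)$. Up to the order of the coordinates, $\xi_{k-1}=(\zeta,x_{k-1},a_k)$ and $\xi_k=(\zeta,d_k,x_k)$. Assume inductively that $G_{k-1}<\infty$, and let $F(\zeta,x,a)$ be the density of $\xi_{k-1}$.

Under $P'$ the servers in the $k$th interval are independent of $\xi_{k-1}$, and have their original distribution. So $(\zeta,x_{k-1},a_k,d_k,x_k)$ has density $F$ with respect to $Q=\Pi_T^{\otimes(n-1)}\otimes M_T$. By (\ref{eqn.marginals}), the density of $\xi_k$ is $\tilde F=E_Q(F\,|\,\zeta,d,y)$. Jensen's inequality gives $G_k\le G_{k-1}$, and $G_k=\int\tilde F\log\tilde F\,dQ=\int F\log\tilde F\,dQ$. Both $F$ and $\tilde F$ are probability densities with respect to $Q$, so by Pinsker's inequality
\[
G_{k-1}-G_k=\int F\log\frac{F}{\tilde F}\,dQ\ge\frac12\left(\int|F-\tilde F|\,dQ\right)^2 .
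\]

For $k>m$ we integrate out all the coordinates of $\zeta$ except $z_k=(d_{k-m},\ldots,d_{k-1})$. This does not increase the $L^1$ distance. It turns $F$ and $\tilde F$ into the densities under $P'$ of $(z_k,x_{k-1},a_k)$ and of $(z_k,d_k,x_k)$. Under $P$ these two vectors have densities $f$ and $g$, by stationarity, and passing from $P$ to $P'$ moves each density by at most $2(1-p)$ in $L^1$. Therefore
\begin{equation}
\label{eqn.Gk}
G_{k-1}-G_k\ge\tfrac12\big[(\delta-4(1-p))^+\big]^2,\qquad m<k\le n .
\end{equation}

{\em Step 3: The final value.} Fix $L>0$. Let $\theta_L(p)$ be the infimum of $\KL(\nu\|\Pi_L)$ over the distributions $\nu$ that are within $2(1-p)$ of the distribution of $D|_{(0,L]}$ under $P$. By lower semicontinuity $\theta_L(p)\to H_L(D)$ as $p\to1$. The vector $\xi_n$ determines the departures in $\lfloor nT/L\rfloor$ disjoint intervals of length $L$, so by superadditivity and stationarity
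\begin{equation}
\label{eqn.Gn}
G_n\ge\lfloor nT/L\rfloor\,\theta_L(p).
\end{equation}

Combine (\ref{eqn.G0}), (\ref{eqn.Gk}) and (\ref{eqn.Gn}), divide by $nT$, and let $n\to\infty$:
\[
\frac{\theta_L(p)}{L}+\frac1{2T}\big[(\delta-4(1-p))^+\big]^2\le\frac{h(A)}{p}.
\]
Now let $V$ increase to the set of all words, so that $p\to1$, and then let $L\to\infty$.
\end{proof}

\section{Uniform Point Processes}
\label{app.uniform}

\begin{proof}[Proof of Lemma \ref{lem.uniform}]
(i) Let $\omega_T$ list, for each block $C$, the word formed by the points in $(0,T]$ with types in $C$. Two words with the same subwords in every block can be transformed into each other by interchanges of adjacent letters from different blocks. So the Lebesgue density on $(0,T]$ is a function of $\omega_T$. This means that, given $\omega_T$, the epochs of the blocks are independent ordered samples from the uniform distribution on $(0,T]$, of sizes $\Xi_C(0,T]$.

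Pad finite sequences with a blank symbol, and use the product topology. Then $V_T=(\omega_T,(\Xi_c(0,T]/T)_c)$ is a function of $\omega_T$, and converges almost surely to $(\omega,\Lambda)$. Let $\chi$ be a bounded measurable function of the block epochs in a fixed interval $(0,t]$. Let $\bar\chi(\Lambda)$ be its mean for independent Poisson processes of rates $\Lambda_C$. By the Poisson limit of the binomial distribution, $E(\chi\,|\,\omega_T)\to\bar\chi(\Lambda)$ almost surely as $T\to\infty$ through the integers. So for bounded continuous $\varphi$,
\[
E\big[\varphi(\omega,\Lambda)\chi\big]=\lim_{T\to\infty}E\big[\varphi(V_T)E(\chi\,|\,\omega_T)\big]=E\big[\varphi(\omega,\Lambda)\bar\chi(\Lambda)\big].
\]
This proves (i).

(ii) Now $\Lambda$ is a positive constant vector, so by (i) the block epochs are independent Poisson processes, independent of $\omega$. Let $\kappa$ be the distribution of $\omega$, and let $\sigma_C$ delete the first term of $\omega^C$. The sequences of types after time $t$ are obtained from $\omega$ by applying each $\sigma_C$ exactly $\Xi_C(0,t]$ times. By stationarity they have distribution $\kappa$. Applying $\sigma_C$ once more, we see that $\|\sigma_C\kappa-\kappa\|$ is at most the distance between the distributions of $N$ and $N+1$, where $N$ is Poisson with mean $\Lambda_Ct$. This tends to $0$ as $t\to\infty$. So $\kappa$ is invariant under each $\sigma_C$ separately.

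For each $C$ let $\varphi_C$ be a bounded measurable function of $\omega^C$. By Birkhoff's theorem the averages $Y_{C,n}=\frac1n\sum_{i<n}\varphi_C(\sigma_C^i\omega^C)$ converge. The limit is unchanged by a shift of the time origin, so by ergodicity of the stream it is the constant $E\varphi_C$. Hence $\omega^C$ is ergodic. By the separate invariance,
\[
E\prod_C\varphi_C=E\prod_CY_{C,n}\longrightarrow\prod_CE\varphi_C ,
\]
which proves independence.
\end{proof}

\section{Limit Points in a Series of Stations}
\label{app.series}

The proof of Theorem \ref{thm.series} requires three lemmas about a single station. Lemma \ref{lem.local} shows that small entropy production makes the output nearly uniform, provided suitable initial states exist. Lemma \ref{lem.insert} constructs these states. Lemma \ref{lem.long} shows that a very long queue forces some set of types to leave at its maximal rate.

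Let $w'$ be either $w$ itself, or $w$ with two adjacent distinct letters interchanged. We call a set $Y$ of words {\em good for $(w,w')$} if there is $\gamma>0$ such that for every $y\in Y$ some word $x_y$, with $\pi(x_y)\ge\gamma\pi(y)$, drains to $y$ both along $w$ and along $w'$.

\begin{lemma}
\label{lem.local}
Fix the rates and $T$, and let $Y$ be good for $(w,w')$. There is a constant $b$ such that for every admissible input with these rates and $h(A)<\infty$, and all $B,B'\subseteq\Delta_{|w|}$ with $|B|=|B'|$,
\[
\big|P(d\in\{w\}\times B,\;y\in Y)-P(d\in\{w'\}\times B',\;y\in Y)\big|\le b\sqrt{h(A)-h(D)} .
\]
\end{lemma}
\begin{proof}
Take $m=0$. By (\ref{eqn.drain}) and (\ref{eqn.balance}), both for $v=w$ and for $v=w'$,
\[
\sum_{y\in Y}\pi(y)\int_{\Delta_{|w|}}\big|g((v,\bt),y)-f(x_y,\emptyset)\big|\,d\bt\le\frac{e^{(\rlambda+\rmu)T}}{\gamma\,\mu_{\min}^{|w|}}\sqrt{2T(h(A)-h(D))}.
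\]
The first probability in the lemma is $e^{-\rlambda T}\lambda^w\sum_{y\in Y}\pi(y)\int_Bg((w,\bt),y)\,d\bt$, and the second has the same form, with $\lambda^{w'}=\lambda^w$. So each is within a constant multiple of $\sqrt{h(A)-h(D)}$ of the same number, $e^{-\rlambda T}\lambda^w|B|\sum_{y\in Y}\pi(y)f(x_y,\emptyset)$.
\end{proof}

\begin{lemma}
\label{lem.insert}
(i) The set of all words is good for $(w,w)$.

(ii) If the graph is twin-free, every finite set is good for every $(w,w')$.

(iii) If the graph is separating, the set of all words is good for every $(w,w')$.
\end{lemma}
\begin{proof}
(i) For a word $y$ and a type $c$, let $\ell_c$ be the largest $\ell\in\{0,\ldots,|y|\}$ such that $\S(c)\not\subseteq\S(\{y_1,\ldots,y_\ell\})$. Insert $c$ into $y$ just after position $\ell_c$. Some server is compatible with the inserted customer and with nobody ahead of him, so the new word drains to $y$ along $c$. By maximality of $\ell_c$, the denominators in (\ref{eqn.pi}) that belong to the letters of $y$ do not change. So the insertion multiplies $\pi$ by at least $\lambda_{\min}/\rmu$. Insert the letters of $w$ in this way, from last to first. This gives $x_y$, with $\gamma=(\lambda_{\min}/\rmu)^{|w|}$.

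(ii) As in the proof of Theorem \ref{thm.main}(iii), one of the words $wy$ and $w'y$ drains to $y$ both along $w$ and along $w'$. Since $Y$ is finite, some $\gamma>0$ will do.

(iii) Let $w=u\,c\,c'\,v$ and $w'=u\,c'\,c\,v$. Insert the letters of $v$ as in (i), and call the result $\tilde y$. Compute $\ell_c$ and $\ell_{c'}$ for $\tilde y$, and insert $c$ and $c'$ after these positions of $\tilde y$. We check that either of the two can be removed first.

Suppose the positions differ, say $\ell_c<\ell_{c'}$. Then $\S(c)\subseteq\S(\{\tilde y_1,\ldots,\tilde y_{\ell_{c'}}\})$, so the presence of $c$ takes no server away from $c'$.

Suppose $\ell_c=\ell_{c'}$, and let $U=\{\tilde y_1,\ldots,\tilde y_{\ell_c}\}$. The sets $\S(c)\setminus\S(U)$ and $\S(c')\setminus\S(U)$ are nonempty, hence different. Say the second contains a server that is not in the first. Put $c$ ahead of $c'$. That server then takes $c'$.

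In both cases the new word drains to $\tilde y$ along $c\,c'$ and along $c'c$, and $\pi$ is multiplied by at least $(\lambda_{\min}/\rmu)^2$. Finally insert the letters of $u$ as in (i).
\end{proof}

\begin{lemma}
\label{lem.long}
Let $A$ be admissible and let $K,L,R>0$. Let $\mathcal{E}_L$ be the event that, for some nonempty $U\subseteq\C$, every server with type in $\S(U)$ that arrives in $(0,L]$ takes a customer with type in $U$. Then
\[
P\big(|X(0)|>K,\ \mathcal{E}_L\mbox{ fails}\big)\le\frac{\rlambda R}{K}+\frac{I^2L}{R}.
\]
\end{lemma}
\begin{proof}
Let $v_c(t)$ be the arrival epoch of the oldest type $c$ customer present at $t$, with $v_c(t)=t$ if there is none. This is nondecreasing in $t$, and $W(t)=t-v_c(t)$ is finite and stationary. For each $k$ the variable $L+\min(W(0),k)-\min(W(L),k)$ is nonnegative and has mean $L$. By Fatou's lemma $E[v_c(L)-v_c(0)]\le L$. So by Markov's inequality, outside an event of probability at most $\rlambda R/K+I^2L/R$,
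\[
A_\C(-R,0]\le K\qquad\mbox{and}\qquad v_c(L)-v_c(0)<R/I\quad\mbox{for all } c .
\]

Assume these inequalities, and that $|X(0)|>K$. Then $\min_cv_c(0)\le-R$. So among the $I$ numbers $v_c(0)$ and the number $0$ there are two consecutive values $u<u'\le0$ with $u'-u\ge R/I$. Let $U=\{c:v_c(0)\le u\}$. Throughout $[0,L]$ each type in $U$ has a customer present who arrived before $u'$, while all customers present with types outside $U$ arrived at or after $u'$. Hence $\mathcal{E}_L$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.series}]
All the $D^n$ are stationary with rates $\lambda_c$, so the sequence is tight and $\hat D$ is stationary. The counts $D^n_c(0,1]$ are dominated by Poisson variables of mean $\rmu$, so $\hat D$ also has rates $\lambda_c$. By the ergodic theorem $\Lambda$ exists and has mean $\lambda$.

Let $X^n$ be the state of station $n$, and let $Z_n=|X^n(0)|$. Passing to a further subsequence, we may assume that $(D^n,Z_n)$ converges in distribution to $(\hat D,Z)$, where $Z$ takes values in the compact space $\{0,1,\ldots,\infty\}$. Below, limits in $n$ are along this subsequence.

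By Lemma \ref{lem.bounded}, the distributions of $D^n|_{(0,T]}$ have densities at most $1$ with respect to one finite measure, namely the measure with Lebesgue density $\rmu^{|w|}$. By weak* compactness of these densities the same holds for $\hat D$, and for every measurable set $\Gamma$ of configurations on $(0,T]$ and every $K\le\infty$,
\begin{equation}
\label{eqn.setwise}
P(D^n|_{(0,T]}\in\Gamma,\;Z_n\le K)\longrightarrow P(\hat D|_{(0,T]}\in\Gamma,\;Z\le K).
\end{equation}
By Lemma \ref{lem.bounded} and Theorem \ref{thm.main}(i), the numbers $h(D^n)$, $n\ge1$, are finite, nonnegative and nonincreasing. So $h(D^{n-1})-h(D^n)\to0$.

{\em Parts (i) and (iii).} Apply Lemma \ref{lem.local} to station $n$, with $Y$ the set of all words, and use (\ref{eqn.setwise}) with $K=\infty$. By Lemma \ref{lem.insert}(i), the probability that $\hat D|_{(0,T]}\in\{w\}\times B$ depends on $B$ only through $|B|$. So $\hat D$ is $\cP$-uniform for the partition with one block, and Lemma \ref{lem.uniform}(i) gives part (i).

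If the graph is separating, Lemma \ref{lem.insert}(iii) shows in the same way that $\hat D$ is $\cP$-uniform for the partition into single types. So given $\Lambda$ it is Poisson on $(0,\infty)$. Since $\Lambda$ is shift invariant, the conditional distribution given $\Lambda$ is stationary, and this gives part (iii).

{\em Part (ii).} We treat the events $Z<\infty$ and $Z=\infty$ separately.

By Lemma \ref{lem.insert}(ii), Lemma \ref{lem.local} applies with $Y=\{y:|y|\le K\}$, for finite $K$. Now $E\big|\,|X^n(T)|-Z_n\big|\le2\rlambda T$. So for every $R>0$, the symmetric difference of the events $\{|X^n(T)|\le K\}$ and $\{Z_n\le K\}$ has probability at most
\[
2\rlambda T/R+P(|Z_n-K|\le R).
\]
This bound tends to $0$ if we let $n\to\infty$, then $K\to\infty$, and then $R\to\infty$. With (\ref{eqn.setwise}) we obtain, for all $(w,w')$ and $|B|=|B'|$,
\[
P(\hat D|_{(0,T]}\in\{w\}\times B,\;Z<\infty)=P(\hat D|_{(0,T]}\in\{w'\}\times B',\;Z<\infty).
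\]
If $P(Z<\infty)>0$, then conditional on this event $\hat D$ is uniform for the partition into single types. By Lemma \ref{lem.uniform}(i), given this event and $\Lambda$, the process $\hat D|_{(0,\infty)}$ is Poisson with rates $\Lambda_c$.

It remains to show that on $\{Z=\infty\}$ the vector $\Lambda$ almost surely violates (\ref{eqn.stability}). Fix $\eta>0$. Let $\Gamma_L$ be the set of configurations on $(0,L]$ that have, for every nonempty $U$, fewer than $(\mu_{\S(U)}-\eta)L$ points with types in $U$. Let $\beta_L$ be the probability that, for some nonempty $U$, fewer than $(\mu_{\S(U)}-\eta)L$ servers with types in $\S(U)$ arrive in $(0,L]$. By the law of large numbers $\beta_L\to0$. By Lemma \ref{lem.long},
\[
P(Z_n>K,\;D^n|_{(0,L]}\in\Gamma_L)\le\frac{\rlambda R}{K}+\frac{I^2L}{R}+\beta_L .
\]
Let $n\to\infty$, then $K\to\infty$, and then $R\to\infty$. This gives
\[
P(Z=\infty,\;\hat D|_{(0,L]}\in\Gamma_L)\le\beta_L .
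\]
If $\Lambda_U<\mu_{\S(U)}-\eta$ for all nonempty $U$, then $\hat D|_{(0,L]}\in\Gamma_L$ for all large $L$. By Fatou's lemma this event meets $\{Z=\infty\}$ with probability $0$. Letting $\eta\to0$, we see that the event that $\Lambda$ satisfies (\ref{eqn.stability}) is contained in $\{Z<\infty\}$, up to a null set. This proves part (ii) on $(0,\infty)$, and by stationarity on $\mathbb{R}$.

Finally, if $\hat D$ is ergodic then $\Lambda=\lambda$ almost surely, and part (ii) shows that $\hat D$ is Poisson.
\end{proof}

\end{document}
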